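\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pl}{\mathsf{pl}}
\newcommand{\PL}{\textsc{PalLength}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\str}[1]{T\langle #1\rangle}
\newcommand{\Restrict}{\mathsf{Restrict}}
\newcommand{\Wrap}{\mathsf{Wrap}}
\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\Step}{\mathsf{Step}}

\begin{document}

\title{The complexity of palindromic length\\ on compressed and dynamic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
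\maketitle

\begin{abstract}
The \emph{palindromic length} of a string is the least number of palindromes whose concatenation is that string. It is computable in linear time [Borozdin et al.\ 2017], but its complexity was unknown when the string is compressed, when it is edited, and when working space is scarce. We show that deciding whether a binary string has palindromic length at most $k$ is $\PSPACE$-complete for grammar-compressed input, $\NP$-complete for run-length encoded input, and $\NL$-complete for plain input. Under the Strong Exponential Time Hypothesis, maintaining the palindromic length of a string of length $n$ takes $n^{1-o(1)}$ time per operation, so recomputing it from scratch is essentially optimal. Time $O(n^{1-\epsilon})$ is ruled out already for palindromic length $O(\log n)$. In contrast, we achieve $n^{o(1)}$ time per operation whenever $k=o(\log n/\log\log n)$.
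\end{abstract}

\section{Introduction}

A \emph{palindromic factorization} of a string $T$ is a way of writing $T$ as a concatenation of palindromes, and the \emph{palindromic length} $\pl(T)$ is the least possible number of factors. Algorithms for palindromic factorizations go back to Knuth, Morris and Pratt~\cite{KMP77} and to Galil and Seiferas~\cite{GS78}. The measure $\pl$ is also much studied in combinatorics on words~\cite{FPZ13,Saarela17,Rukavicka24}.

For an explicitly given string of length $n$, the time complexity is settled. Fici et al.~\cite{FGKK14} and I et al.~\cite{ISIBT14} computed $\pl(T)$ in $O(n\log n)$ time, and Borozdin et al.~\cite{BKRS17} reached $O(n)$ time. Rubinchik and Shur~\cite{RS20} obtained the same bound for factorizations into exactly $k$ palindromes. All these algorithms scan the whole string and use linear space.

Much less is known when this is too expensive. Bathie, Ellert and Starikovskaya~\cite{BES25} took up the question of space complexity. They compute $k=\pl(T)$ for a read-only string in $O(n\,6^{k^2}\log^{\lceil k/2\rceil}n)$ time and $O(6^{k^2}\log^{\lceil k/2\rceil}n)$ space. They also prove a lower bound for encoding the prefixes that are products of few palindromes, and point out that it does not apply to algorithms that can read the input. Deciding $\pl(T)\le k$ is easily seen to be in $\NL$, as Diekert et al.~\cite{DFNT26} note. To our knowledge, no hardness result was known for this problem, whether the string is plain, compressed or dynamic. The closest one is the $\NP$-completeness of a different problem, in which the factors must be pairwise distinct~\cite{Diverse15}.

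Other questions about palindromes remain easy in these settings. All maximal palindromes of a grammar-compressed string can be described in polynomial time~\cite{Matsubara09}. The longest palindromic substring can be found quickly after an edit~\cite{Funakoshi21}, and can be maintained under a sequence of edits in polylogarithmic time per edit~\cite{AB19}. The underlying reason is that the palindromes crossing a given position fall into $O(\log n)$ periodic groups.

We prove that palindromic length behaves differently. Over the binary alphabet it is \emph{$\PSPACE$-complete} on grammars, \emph{$\NP$-complete} on run-length encodings, and \emph{$\NL$-complete} on plain strings. Under the Strong Exponential Time Hypothesis (SETH), no dynamic algorithm is polynomially faster than recomputation. All four results come from one observation: the place where a factorization cuts a long run of one letter stores an integer, and two consecutive palindromes can add either of two prescribed numbers to it. An optimal factorization can therefore execute a nondeterministic program with a bounded counter.

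The periodic groups do help when there are few factors. We use them to decide $\pl(T)\le k$ with $O(k^2\log n)^k$ standard string queries and $O(k^4)$ words of space. For $k=o(\log n/\log\log n)$, this gives a dynamic algorithm with $n^{o(1)}$ time per operation, and a read-only algorithm with $n^{1+o(1)}$ time and polylogarithmic space. The algorithm of~\cite{BES25} is faster for very small $k$, but its bounds give $n^{1+o(1)}$ time only for $k=o(\sqrt{\log n})$, and polylogarithmic space only for constant $k$.

\section{Preliminaries}

\subsection{Strings}

For a string $T$ of length $n$, we write $T[i]$ for its $i$th letter, $T[i..j]$ for $T[i]\cdots T[j]$, and $T^R$ for its reversal. Intervals $[l,r]$ consist of integers, and the \emph{length} of $I=[l,r]$ is $|I|=r-l$. The integers $0,\dots,n$ are the \emph{cuts} of $T$, where cut $x$ lies just after $T[x]$. An interval $I=[l,r]$ of cuts spans the substring $\str{I}=T[l+1..r]$.

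A positive integer $q$ is a \emph{period} of $T$ if $T[i]=T[i+q]$ for $1\le i\le n-q$. A \emph{border} of $T$ is a prefix that is also a suffix. Thus $q\le n$ is a period exactly when $T$ has a border of length $n-q$.

\subsection{Palindromes and periods}

A \emph{palindrome} is a non-empty string equal to its reversal. The empty string has palindromic length $0$. For two cuts $x$ and $y$, in either order, we write $x\sim y$ if the substring between them is empty or a palindrome. We use three known facts. The first follows from the theorem of Fine and Wilf~\cite{FW65}, the second is immediate, and the third is due to Saarela~\cite{Saarela17}.
\begin{description}
\item[(F1)] If a string has smallest period $q$, then so does each of its substrings of length at least $2q$.
\item[(F2)] A non-empty prefix or suffix of a palindrome is a palindrome if and only if it is a border. Hence, if $x\sim y$ and the substring between $x$ and $y$ has period $q$, then $x$ can be moved towards $y$ by a multiple of $q$ so that $|x-y|<q$ and still $x\sim y$.
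\item[(F3)] $\pl(u)\le \pl(uv)+\pl(v)$ for all strings $u$ and $v$.
\end{description}

\subsection{Compressed and dynamic strings}\label{sec:models}

The \emph{run-length encoding} of a string lists its maximal runs of equal letters, with their lengths in binary. A \emph{straight-line program} (\emph{SLP}) is an acyclic context-free grammar with one rule per nonterminal, so it generates a single string. A \emph{dynamic string} undergoes insertions, deletions and substitutions of single letters.

Running times refer to the word RAM with words of $\Theta(\log n)$ bits. Our algorithm reads $T$ only through two kinds of \emph{queries}, whose arguments $X$ and $Y$ are substrings of $T$ or $T^R$:
\begin{itemize}
\item an \emph{LCE query} returns the length of the longest common prefix, or suffix, of $X$ and $Y$;
\item an \emph{IPM query}, for $|Y|\le 2|X|$, returns the occurrences of $X$ in $Y$, which form an arithmetic progression.
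\end{itemize}
Both belong to the PILLAR model of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW20}. On an SLP of size $g$, they take $\polylog(n)$ time after $g\,\polylog(n)$ preprocessing time~\cite{CKW20}. On a dynamic string, queries and edits take amortized $\polylog(n)$ time with high probability~\cite{CKW20,GKKLS18}. On a read-only string, a query takes $O(n)$ time and $O(1)$ words by constant-space string matching~\cite{GS83}.

\subsection{Complexity of palindromic length and our results}

Let \PL{} be the problem of deciding, given $T$ and an integer $k$ in binary, whether $\pl(T)\le k$. Recall that SETH asserts that for every $\epsilon>0$ there is a $w$ such that $w$-SAT on $v$ variables cannot be solved in $O(2^{(1-\epsilon)v})$ time. Our results are as follows.

\begin{theorem}\label{thm:complete}
Over the binary alphabet, \PL{} is
\begin{enumerate}
\item[(a)] $\NL$-complete under logspace reductions if $T$ is given explicitly;
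\item[(b)] $\PSPACE$-complete if $T$ is given by an SLP;
\item[(c)] $\NP$-complete if $T$ is given by its run-length encoding.
\end{enumerate}
\end{theorem}

By (a), palindromic length can be computed simultaneously in polynomial time and polylogarithmic space if and only if every problem in $\NL$ can.

\begin{theorem}\label{thm:dynamic}
Assume SETH, and let $\epsilon>0$ and $c\ge1$. No data structure can preprocess a binary string $T$ of length $n$ in $O(n^c)$ time and then perform substitutions and report $\pl(T)$ in $O(n^{1-\epsilon})$ amortized time per operation. This holds even if $T$ never contains more than $C\log n$ ones, for a constant $C=C(\epsilon,c)$.
\end{theorem}

The strings in Theorem~\ref{thm:dynamic} have $O(\log n)$ runs, and hence palindromic length $O(\log n)$.

\begin{theorem}\label{thm:algorithm}
There is a constant $c_0$ such that, for $n\ge2$ and $k\ge1$, one can decide whether $\pl(T)\le k$ with at most $(c_0k^2\log n)^k$ elementary steps and queries, using $O(k^4)$ words of space.
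\end{theorem}

The implementations in Section~\ref{sec:models} then give the following.

\begin{corollary}\label{cor:algorithm}
Let $F=(c_0k^2\log n)^k$. One can decide whether $\pl(T)\le k$
\begin{itemize}
\item on a dynamic string, in $F\,\polylog(n)$ amortized time per edit with high probability;
\item on an SLP of size $g$, in $(g+F)\,\polylog(n)$ time;
\item on a read-only string, in $O(nF)$ time and $O(k^4)$ words.
\end{itemize}
If $k=o(\log n/\log\log n)$, then $F=n^{o(1)}$.
\end{corollary}

\section{Palindromic factorizations that carry a counter}\label{sec:counter}

All our lower bounds pass through one intermediate problem. In this section, we define it and translate it into palindromic length, first over four letters and then over two.

\subsection{Counter programs}

\begin{definition}
A \emph{counter program} consists of a bound $B\ge1$, values $s,t\in[0,B]$, and a sequence of $m\ge1$ \emph{instructions} $(p_i,q_i)$, where $p_i,q_i\in[-B,B+1]$ and $p_i\ne q_i$. An \emph{execution} is a sequence $x_0,\dots,x_m\in[0,B]$ with $x_i-x_{i-1}\in\{p_i,q_i\}$ for all $i$. The program is \emph{feasible} if it has an execution with $x_0=s$ and $x_m=t$.
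\end{definition}

No execution can add $B+1$, so the instruction $(p,B+1)$ forces the addition of $p$. The case $q_i=-p_i$ is essentially the ruler folding problem of Hopcroft, Joseph and Whitesides~\cite{HJW85}.

\subsection{Correspondence between executions and factorizations}

We use a letter $\ta$ and three \emph{separators} $\tc_0,\tc_1,\tc_2$, whose indices are read modulo $3$.

\begin{definition}\label{def:W}
The $i$th \emph{gadget} and the \emph{string} of a counter program are
\[
G_i=\tc_i\,\ta^{B+p_i}\,\tc_i\,\ta^{B+q_i}\,\tc_i
\qquad\text{and}\qquad
W=\ta^{B-s}\,G_1\,\ta^B\,G_2\cdots\ta^B\,G_m\,\ta^t .
\]
\end{definition}

\begin{example}
Let $B=3$ and $s=0$, and take the single instruction $(1,2)$. Then $W=\ta^3\tc_1\ta^4\tc_1\ta^5\tc_1\ta^t$. For $t=1$ and $t=2$, respectively, it factors as
\[
(\ta^3\tc_1\ta^3)(\ta\,\tc_1\ta^5\tc_1\ta)
\qquad\text{and}\qquad
(\ta^3\tc_1\ta^4\tc_1\ta^3)(\ta^2\tc_1\ta^2).
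\]
For $t=0$ and $t=3$, two palindromes do not suffice.
\end{example}

\begin{lemma}\label{lem:gadget}
A counter program with $m$ instructions is feasible if and only if its string $W$ satisfies $\pl(W)\le 2m$. Moreover, $\pl(W\tc_{m+1}\tc_{m+2}\ta^r)=\pl(W)+3$ for every $r\ge1$.
\end{lemma}

\begin{proof}
We first show that no palindromic substring of $W\tc_{m+1}\tc_{m+2}\ta^r$ contains two different separator letters. Erasing every $\ta$ from it would leave a palindromic substring of $\tc_1^3\cdots\tc_m^3\tc_{m+1}\tc_{m+2}$ that contains some $\tc_i\tc_{i+1}$. It would then contain $\tc_{i+1}\tc_i$, which does not occur there.

Consequently, a palindrome in $W$ contains separators of at most one gadget. It cannot contain all three separators of $G_i$, because $p_i\ne q_i$. So every gadget needs at least two factors of its own.

Suppose that $W$ has a factorization into at most $2m$ palindromes. Then every gadget has exactly two factors, and there are no other factors. The two factors of $G_i$ together spell $\ta^{B-x_{i-1}}G_i\,\ta^{x_i}$, where $x_0=s$, $x_m=t$, and all $x_i\in[0,B]$. Put $u=B-x_{i-1}$. The first factor is a palindrome with one or two separators, so the two factors are
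\begin{equation}\label{eq:split}
(\ta^u\tc_i\ta^u)\,(\ta^{B+p_i-u}\tc_i\ta^{B+q_i}\tc_i\ta^{x_i})
\qquad\text{or}\qquad
(\ta^u\tc_i\ta^{B+p_i}\tc_i\ta^u)\,(\ta^{B+q_i-u}\tc_i\ta^{x_i}).
\end{equation}
The second factor is also a palindrome. This gives $x_i=B+p_i-u=x_{i-1}+p_i$ in the first case, and $x_i=x_{i-1}+q_i$ in the second. Hence the program is feasible.

Conversely, take an execution from $s$ to $t$, and for each $i$ choose the alternative of~\eqref{eq:split} that matches $x_i-x_{i-1}$. All exponents are non-negative, and we obtain $2m$ palindromes whose concatenation is $W$.

For the last claim, a palindrome containing one of the two appended separators contains no other separator. It thus has the form $\ta^y\tc_j\ta^y$, and $y=0$ because the two are adjacent. So both are factors on their own, and $\ta^r$ costs exactly one more.
\end{proof}

\subsection{Binary encoding}

Define the morphism $h$ by $h(\ta)=\mathtt{000}$ and $h(\tc_j)=\mathtt{01110}\,u_j\,\mathtt{01110}$, where
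\[
u_0=\mathtt{10001},\qquad u_1=\mathtt{10101},\qquad u_2=\mathtt{11011}.
\]
The image of every letter is a palindrome of odd length, and so has a \emph{middle} position. The \emph{left half} and the \emph{right half} of $h(\tc_j)$ are its first and its last eight letters. Both contain the middle.

\begin{lemma}\label{lem:binary}
$\pl(h(U))=\pl(U)$ for every string $U$ over $\{\ta,\tc_0,\tc_1,\tc_2\}$.
\end{lemma}

\begin{proof}
Since $h$ maps palindromes to palindromes, $\pl(h(U))\le\pl(U)$.

In $h(U)$, the string $\mathtt{11101}$ occurs only at positions $2$ to $6$ of the image of a separator, and the three left halves are distinct. Hence the left half of $h(\tc_j)$ occurs in $h(U)$ only as the left half of an image of $\tc_j$. The same holds for right halves, by symmetry.

Take a palindromic factorization of $h(U)$. For each factor $P$, let $\widehat P$ be the substring of $U$ formed by the letters whose middles lie in $P$. These strings concatenate to $U$, so it is enough to show that each is empty or a palindrome. This is clear if $|\widehat P|\le1$ or if $\widehat P$ has no separator.

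Otherwise, every separator of $\widehat P$ has a neighbour in $\widehat P$, so $P$ contains a half of its image. The reflection of $P$ sends this half to the opposite half of an image of the same letter, and sends middle to middle. Thus the separators of $\widehat P$ form a palindrome, and the distances between their middles are symmetric. Consecutive separators at distance $15+3j$ have exactly $j$ letters $\ta$ between them, so the inner runs of $\ta$ in $\widehat P$ are symmetric too.

It remains to compare the two outer runs. Let $f$ be the middle of the first separator of $\widehat P$. The second-to-last letter of an image is $\mathtt0$ only for $h(\ta)$, where it is the middle. Hence, for $j\ge1$, the string $\widehat P$ begins with $\ta^j$ if and only if the positions $f-6-3j,\dots,f-8$ lie in $P$ and all hold $\mathtt0$. The mirrored criterion at the last separator tells whether $\widehat P$ ends with $\ta^j$. The reflection of $P$ exchanges the two criteria, so the outer runs are equal.
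\end{proof}

We use Lemmas~\ref{lem:gadget} and~\ref{lem:binary} to prove Theorem~\ref{thm:complete}(a) and (b) in Section~\ref{sec:graphs}, and Theorems~\ref{thm:complete}(c) and~\ref{thm:dynamic} in Section~\ref{sec:subset}. Section~\ref{sec:upper} proves Theorem~\ref{thm:algorithm} and can be read independently.

\section{Lower bounds for plain and grammar-compressed strings}\label{sec:graphs}

In this section, we reduce reachability problems to the feasibility of counter programs. Such a program has neither control states nor tests, so we build both from the two ends of the counter range. Control states are also eliminated, for a different model with one bounded counter, in the recent preprint~\cite{OneState26}; we do not use its result.

\subsection{Correspondence between graphs and counter programs}

Fix $N\ge1$, and let $V=[N,2N-1]$ and $B=3N-1$.

\begin{definition}
A \emph{move} is a triple $(l,r,\Delta)$ with $l\le r$, $[l,r]\subseteq V$ and $[l+\Delta,r+\Delta]\subseteq V$. It stands for the edges $x\to x+\Delta$ with $x\in[l,r]$. Its \emph{block} is the sequence of six instructions
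\[
(0,\alpha),\quad(0,\beta),\quad(0,\gamma),\quad(-N,B+1),\quad(2N,B+1),\quad(-N,B+1),
\]
where $\alpha=B-r$, $\beta=r-l-B$ and $\gamma=l+\Delta$.
\end{definition}

We have $\alpha,\gamma\in[N,2N-1]$ and $\beta\in[-B,-2N]$, so these are valid instructions.

\begin{lemma}\label{lem:block}
Let $x\in V$. The block of $(l,r,\Delta)$ has an execution from $x$ to $y$ if and only if $y=x$, or $x\in[l,r]$ and $y=x+\Delta$.
\end{lemma}

\begin{proof}
The last three instructions take a value $z$ to $z-N$, then to $z+N$, and back to $z$. They can be executed exactly when $z\in V$. So we must determine which values of $V$ the first three instructions can reach.

If $\beta$ is not added, then adding $\alpha$ or $\gamma$ leaves a value of at least $2N$. Hence nothing is added, and $y=x$.

If $\beta$ is added, then $\alpha$ must have been added before, because $x+\beta<0$. The conditions $x+\alpha\le B$ and $x+\alpha+\beta\ge0$ say precisely that $l\le x\le r$. The counter then holds $x-l<N$, so $\gamma$ must be added too. The result is $x+\Delta\in V$.
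\end{proof}

\begin{lemma}\label{lem:graph}
Consider a directed graph on $V$ whose edges are given by $e\ge1$ moves, and let $s,t\in V$. There is a binary string $T$ of length $O(eN^2)$ such that $t$ is reachable from $s$ if and only if $\pl(T)\le 12eN$. It can be printed using $O(\log(eN))$ bits of working space, and an SLP for it can be built in time polynomial in $e$ and $\log N$.
\end{lemma}

\begin{proof}
A \emph{round} is the concatenation of the blocks of all moves. Take the program with values $s,t$ that consists of $N$ rounds, so that $m=6eN$. By Lemma~\ref{lem:block}, an execution from $s$ traces a walk in the graph. Conversely, a path with at most $N$ edges is traced by taking one edge per round and staying put in all other blocks. So the program is feasible if and only if $t$ is reachable from $s$. By Lemmas~\ref{lem:gadget} and~\ref{lem:binary}, we can take $T=h(W)$.

A constant number of counters suffices to print $T$. Since $6e$ is divisible by $3$, all rounds use the same separators. Hence
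\[
W=\ta^{B-s}\,(R\,\ta^B)^{N-1}R\,\ta^t,
\qquad\text{where } R=G_1\ta^BG_2\cdots\ta^BG_{6e}.
\]
This expression contains $O(e)$ powers with exponents $O(N)$, and repeated squaring turns it into an SLP.
\end{proof}

\subsection{Completeness for $\NL$ and $\PSPACE$}

A \emph{bounded one-counter automaton} has locations $0,\dots,L-1$, a bound $b$, and transitions $(j,p,g_1,g_2,j')$, with all numbers in binary. Its configurations are the pairs $(j,x)$ of a location and a value $x\in[0,b]$. The transition above leads from $(j,x)$ to $(j',x+p)$ if $g_1\le x\le g_2$ and $x+p\in[0,b]$.

\begin{lemma}[Fearnley and Jurdzi\'nski~\cite{FJ15}]\label{lem:FJ}
Given a bounded one-counter automaton and two configurations, it is $\PSPACE$-complete to decide whether the second is reachable from the first.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(a) and (b)]
A nondeterministic machine can guess the cuts from left to right, check each factor letter by letter, and count the factors. It stores $O(\log n)$ bits, so the plain problem is in $\NL$. For an SLP, $\log n$ is polynomial in the input size, and any letter of $T$ can be computed in polynomial time. By Savitch's theorem, the compressed problem is in $\PSPACE$.

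For $\NL$-hardness, take an instance of directed reachability with $N$ vertices, and name the vertices by the elements of $V$. Represent each edge $u\to v$ by the move $(u,u,v-u)$, and add the move $(N,N,0)$ to ensure $e\ge1$. Lemma~\ref{lem:graph} gives a logspace reduction.

For $\PSPACE$-hardness, take an instance from Lemma~\ref{lem:FJ}. Put $N=L(b+1)$, and identify $(j,x)$ with the vertex $N+j(b+1)+x$. A transition is enabled on an interval of vertices, and shifts all of them by $(j'-j)(b+1)+p$. It is therefore a single move, unless it is never enabled, in which case we discard it. After adding $(N,N,0)$, Lemma~\ref{lem:graph} gives a polynomial-time reduction.
\end{proof}

\section{Lower bounds for run-length encoded and dynamic strings}\label{sec:subset}

In this section, we use counter programs with few instructions and a large bound. Their strings have few runs, so few edits turn one of them into another.

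\subsection{Correspondence between Subset Sum and sparse strings}

An instance of \emph{Subset Sum} consists of a target $t$ and numbers $w_1,\dots,w_m\in[1,t]$. It is \emph{positive} if some of the numbers sum to $t$.

\begin{lemma}\label{lem:subset}
There is a constant $c_1$ with the following property. Given an instance of Subset Sum with $m\ge1$, and an integer $n\ge c_1mt$ divisible by $3$, there is a binary string $T$ of length $n$ with $O(m)$ ones such that the instance is positive if and only if $\pl(T)\le2m+3$. The positions of the ones can be computed with $O(m)$ arithmetic operations.
\end{lemma}

\begin{proof}
The counter program with $B=t$, initial value $0$, final value $t$ and instructions $(0,w_i)$ is feasible if and only if the instance is positive. Its string $W$ has length $O(mt)$ and contains $3m$ separators. The image of every letter under $h$ has length divisible by $3$. So, if $c_1$ is large enough, there is an $r\ge1$ for which $T=h(W\tc_{m+1}\tc_{m+2}\ta^r)$ has length $n$. Ones occur only in images of separators. The claim follows from Lemmas~\ref{lem:gadget} and~\ref{lem:binary}.
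\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(c)]
Subset Sum is $\NP$-complete, and the string of Lemma~\ref{lem:subset} has $O(m)$ runs. This proves hardness. For membership, $\pl(T)$ is at most the number of runs of $T$. The cuts of an optimal factorization thus form a certificate of polynomial size, and each factor can be checked on its run-length encoding.
\end{proof}

\subsection{Lower bound for the time per operation}

To pay for the preprocessing, we solve many instances with one data structure. We rely on the following Direct-OR theorem.

\begin{lemma}[Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS22}]\label{lem:ABHS}
Assume SETH. For all $\eta,\theta>0$ there is a $\delta>0$ such that the following problem cannot be solved in $O(N^{1+\theta-\eta})$ time: given $N$ instances of Subset Sum, each with target $O(N^\theta)$ and at most $\delta\log N$ numbers, decide whether at least one is positive.
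\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
We may assume $\epsilon<1$. Put $\theta=1/(2c)$ and $\eta=\theta\epsilon/2$, and take $\delta$ from Lemma~\ref{lem:ABHS}. Given $N$ instances as in that lemma, choose $n=\Theta(N^\theta\log N)$ so that Lemma~\ref{lem:subset} applies to all of them. Each resulting string has $O(\delta\log N)$ ones. This is at most $C\log n$ for a constant $C$ that depends only on $\epsilon$ and $c$.

Suppose that the data structure exists. Build it for $\mathtt0^n$, in $O(n^c)=O(N)$ time. For each instance in turn, write the ones of its string, ask for the palindromic length, and change the ones back to zeros. This decides every instance with $O(N\log N)$ operations in all. The total time is
\[
O(N\log N\cdot n^{1-\epsilon})=O(N^{1+\theta-\theta\epsilon}\log^2N)=O(N^{1+\theta-\eta}),
\]
which contradicts Lemma~\ref{lem:ABHS}.
\end{proof}

\section{Upper bound for strings of small palindromic length}\label{sec:upper}

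In this section, we prove Theorem~\ref{thm:algorithm}. For a set $S$ of cuts, let $\Gamma(S)=\{y\mid x\sim y\text{ for some }x\in S\}$, and let $D_i=\{y\mid \pl(T[1..y])\le i\}$. Then
\begin{equation}\label{eq:balls}
D_0=\{0\}\qquad\text{and}\qquad D_{i+1}=\Gamma(D_i).
\end{equation}
Indeed, a step to the right appends one palindrome, and a step to the left raises the palindromic length by at most one, by (F3). We will list $D_k$ as a union of few structured sets.

\subsection{Palindromes crossing a cut}

\begin{definition}
A \emph{mirror} is an object of one of two types.
\begin{description}
\item[Type (i):] An interval $J=[l,r]$ of cuts with $l\sim r$. It \emph{joins} the pairs $x,y\in J$ with $x+y=l+r$.
\item[Type (ii):] A triple $(J,p,\sigma)$ such that $p$ is the smallest period of $\str J$, $|J|\ge5p$, and $x\sim y$ for all $x,y\in J$ with $x+y\equiv\sigma\pmod p$. It \emph{joins} these pairs.
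\end{description}
\end{definition}

The next lemma is a form of the known periodic structure of palindromes at a position~\cite{ABG95,Matsubara09}. We prove the version that we need.

\begin{lemma}\label{lem:mirrors}
Let $A=6\lfloor\log_2n\rfloor+7$. For every cut $z$ there is a list of $A$ mirrors such that each pair $x\sim y$ with $x\le z\le y$ is joined by one of them. Any given entry of the list can be computed with $O(1)$ steps and queries.
\end{lemma}

\begin{proof}
For $\sigma\in[0,2n]$, let $M(\sigma)$ be the longest interval $[l,r]$ with $l+r=\sigma$ and $l\sim r$. It is found with one LCE query, and it joins every pair $x\sim y$ with sum $\sigma$.

Let $x\sim y$ with $x\le z\le y$. Put $\sigma=x+y$ and $z'=\sigma-z$, so that $z\sim z'$. The mirror $M(2z)$ handles $z'=z$. For each $j\in[0,\lfloor\log_2n\rfloor]$, we give at most three mirrors that handle $2^j\le z'-z<2^{j+1}$. The case $z'<z$ is symmetric, and unused entries of the list are filled with $M(2z)$.

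Let $E$ be the set of cuts $w\sim z$ with $2^j\le w-z<2^{j+1}$. A cut $w$ in this range belongs to $E$ exactly when an occurrence of $T[z+1..z+2^j]^R$ ends at $w$. So $E$ is an arithmetic progression, found with one IPM query. If $E$ has at most three elements, we take $M(z+w)$ for each $w\in E$.

Otherwise, let $p$ be the difference of $E$, let $w=\max E$, and let $P=T[z+1..w]$. By (F2), the longest proper border of $P$ is $T[z+1..w-p]$, so $p$ is the smallest period of $P$. As $3p<2^j$, we have $z'-z>3p$ and $|P|>6p$. Use two LCE queries to extend $[z,w]$ to the maximal interval $J=[l,r]$ for which $\str J$ has period $p$. This is again the smallest period. The palindrome $P$ contains a full period, so the two-sided periodic extension of $\str J$ is symmetric about $(z+w)/2$. It is then symmetric about $(z+w+ip)/2$ for every integer $i$. Hence $(J,p,z+w)$ is a mirror. We take this mirror and $M(l+r)$.

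We have $\sigma\equiv z+w\pmod p$, so the first mirror joins $x$ and $y$ if both lie in $J$. If they do not, we claim that $\sigma=l+r$, so that the second mirror joins them. Suppose that $\sigma<l+r$. Then $y>r$ implies $x<l$, so $x<l$ holds in any case. The positions $\sigma-l+1$ and $\sigma-l+1-p$ lie in $[l+1,r]$, because $\sigma-2l\ge z'-z>p$. Using the palindrome $T[x+1..y]$, then the period, and then the palindrome again, we get
\[
T[l]=T[\sigma-l+1]=T[\sigma-l+1-p]=T[l+p].
\]
This contradicts the maximality of $J$. In the same way, $\sigma>l+r$ gives $y>r$ and $T[r+1]=T[r+1-p]$, again a contradiction.
\end{proof}

\subsection{Nests}

Our structured sets are a variant of the affine prefix sets of Bathie et al.~\cite{BES25}; nested periodic structures also appear in Rukavicka's work~\cite{Rukavicka24}. We avoid a factor $2^{\Theta(k^2)}$ by weighting the sets, so that a split into several sets is paid for by a loss of depth.

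\begin{definition}
A \emph{nest of depth $0$} is a set $\{x\}$ of one cut, with \emph{frame} $[x,x]$, or the empty set, with empty frame. A \emph{nest of depth $d\ge1$} is a triple $(I,q,S')$ such that
\begin{enumerate}
\item the \emph{frame} $I$ is an interval of cuts, $q$ is the smallest period of $\str I$, and $|I|\ge5q$;
\item $S'$ is a non-empty nest of depth $d-1$, whose frame lies in $I$ and has length less than $2q$.
\end{enumerate}
We identify this triple with the set $(S'+q\Z)\cap I$.

Let $K=14k$. A nest of depth $d$ has \emph{weight} $K^d$, and the weight of a list of nests is the sum of their weights.
\end{definition}

A nest of depth $d$ occupies $O(d+1)$ words. Suppose that a translation maps its frame to an interval that spans the same substring, or that a reflection maps it to an interval that spans the reversed substring. Applying the map to the frames at all levels then gives a nest of the same depth. In particular, inside an interval with period $q$, a nest may be translated by multiples of $q$.

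Each procedure below returns a list of at least one nest. It maps the empty nest to itself, and empty nests are kept in the lists with weight $1$.

\begin{lemma}\label{lem:restrict}
Given a nest $S$ of depth $d$ and an interval $J$, a procedure $\Restrict(S,J)$ lists nests with frames in $J$ whose union is $S\cap J$. The list has depths at most $d$ and weight at most $K^d$. If $S=(I,q,S')$ and $|J|<5q$, it has depths at most $d-1$ and weight at most $7K^{d-1}$.
\end{lemma}

\begin{proof}
If $d=0$ or $J$ misses the frame, return $S\cap J$. Otherwise let $S=(I,q,S')$, and replace $J$ by $I\cap J$.

If $|J|\ge5q$, translate $S'$ by a multiple of $q$ so that its frame lies in $J$, and return $(J,q,S')$. This is a nest by (F1).

If $|J|<5q$, then $J-iq$ meets the frame of $S'$ for at most seven integers $i$. For each of them, call $\Restrict(S',J-iq)$ and translate the results by $iq$. The frames lie in $I$ before and after the translation, so we obtain nests. If there is no such $i$, return the empty nest. By induction, the weight is at most $7K^{d-1}\le K^d$.
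\end{proof}

\begin{lemma}\label{lem:wrap}
Let $\str J$ have smallest period $p$, with $|J|\ge5p$. Given a non-empty nest $S$ of depth $d$ with frame in $J$, a procedure $\Wrap(S,J,p)$ returns a nest $(J,p,R)$ of depth at most $d+1$ that equals $(S+p\Z)\cap J$.
\end{lemma}

\begin{proof}
If the frame of $S$ is shorter than $2p$, take $R=S$. Otherwise $S=(I,q,S')$, and $q=p$ by (F1). Then $S+p\Z=S'+p\Z$, and we take $R=S'$.
\end{proof}

\subsection{Correspondence between a nest and its neighbours}

We first collect the neighbours of a nest that are reached across a given cut.

\begin{lemma}\label{lem:cross}
Given a nest $S$ of depth $d$ and a cut $z$, a procedure $\Cross(S,z)$ lists nests of depth at most $d+1$ and total weight at most $AK^{d+1}$. Their union lies in $\Gamma(S)$. It contains every $y$ such that $x\sim y$ and $\min(x,y)\le z\le\max(x,y)$ for some $x\in S$.
\end{lemma}

\begin{proof}
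For each mirror of Lemma~\ref{lem:mirrors}, we list the cuts that it joins to elements of $S$, with weight at most $K^{d+1}$.

For a mirror $J$ of Type (i), reflect the results of $\Restrict(S,J)$ about the centre of $J$.

For a mirror $(J,p,\sigma)$ of Type (ii), the required set is $(\sigma-(S\cap J)+p\Z)\cap J$. Apply $\Wrap(\cdot,J,p)$ to each result of $\Restrict(S,J)$. Let $(J,p,R)$ be a non-empty nest so obtained, and let $[u,v]$ be the frame of $R$. Since $v-u<2p$ and $|J|\ge5p$, there is a $\sigma'\equiv\sigma\pmod p$ with $[\sigma'-v,\sigma'-u]\subseteq J$. The mirror gives $u\sim\sigma'-u$ and $v\sim\sigma'-v$. The longer of these two concentric substrings covers both $[u,v]$ and its reflected image, so $\sigma'-R$ is a nest. Return $(J,p,\sigma'-R)$.
\end{proof}

Define $\rho_0=2AK$ and $\rho_d=2AK+(1+14/K)\rho_{d-1}$. This sequence is increasing.

\begin{lemma}\label{lem:step}
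Given a nest $S$ of depth $d$, a procedure $\Step(S)$ lists nests whose union is $\Gamma(S)$. The list has depths at most $d+1$ and weight at most $\rho_dK^d$.
\end{lemma}

\begin{proof}
For $S=\{x\}$, return $\Cross(S,x)$. Now let $S=(I,q,S')$ with $I=[l,r]$, and put $I_0=[l+q,r-q]$. Since $|I_0|\ge3q$, we can translate $S'$ by a multiple of $q$ so that its frame lies in $I_0$. We return three lists.
\begin{enumerate}
\item[(1)] The results of $\Cross(S,l)$ and $\Cross(S,r)$.
\item[(2)] The results of $\Step$ on every nest of $\Restrict(S,[l,l+2q])$ and $\Restrict(S,[r-2q,r])$.
\item[(3)] The results of $\Step(S')$, passed in turn through $\Restrict(\cdot,I)$, $\Wrap(\cdot,I,q)$ and $\Restrict(\cdot,I_0)$.
\end{enumerate}
By Lemma~\ref{lem:restrict}, all recursive calls are on nests of depth at most $d-1$. By induction, all results have depth at most $d+1$, and the union of list (3) is $((\Gamma(S')\cap I)+q\Z)\cap I_0$.

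\medskip\noindent\textbf{Every listed cut is in $\Gamma(S)$:}
This is clear for lists (1) and (2). Let $y$ be in list (3). Then $y\in I_0$, and there are $x_0\in S'$ and $y_0\in I$ with $x_0\sim y_0$ and $y_0\equiv y\pmod q$. By (F2), there is an $x_1\in I$ with $x_1\equiv x_0\pmod q$, $x_1\sim y_0$ and $|x_1-y_0|<q$. The cut $x=x_1+y-y_0$ lies in $I$ because $y\in I_0$. Hence $x\in S$, and $x\sim y$ by periodicity.

\medskip\noindent\textbf{Every cut of $\Gamma(S)$ is listed:}
Let $x\in S$ and $x\sim y$. If $y\notin I$, then $l$ or $r$ lies between $x$ and $y$, so $y$ is in list (1). If $y\in I$, then by (F2) we may assume $|x-y|<q$, still with $x\in S$. If $y\notin I_0$, then $x$ is within $2q$ of $l$ or $r$, so $y$ is in list (2). If $y\in I_0$, choose $x_0\in S'$ with $x_0\equiv x\pmod q$. The cut $y_0=y+x_0-x$ lies in $I$ because $x_0\in I_0$, and $x_0\sim y_0$ by periodicity. So $y$ is in list (3).

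\medskip\noindent\textbf{Weight:}
The three lists weigh at most $2AK^{d+1}$, $\;\rho_{d-1}\cdot14K^{d-1}$ and $K\cdot\rho_{d-1}K^{d-1}$, respectively. These sum to $\rho_dK^d$.
\end{proof}

\subsection{Upper bound for time and space}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Start from the nest $\{0\}$. In each of $k$ stages, replace every nest $S$ by the list $\Step(S)$. By~\eqref{eq:balls} and Lemma~\ref{lem:step}, the union of the resulting nests is $D_k$. Finally apply $\Restrict(\cdot,[n,n])$ to each of them. Then $\pl(T)\le k$ if and only if some final nest is non-empty.

The procedure $\Step$ is applied only to nests of depth less than $k$. Since $14/K=1/k$, each stage multiplies the weight by at most
\[
\rho_{k-1}=2AK\sum_{i=0}^{k-1}(1+1/k)^i\le 6AKk=O(k^2\log n).
\]
The last restriction does not increase the weight. So there are at most $\rho_{k-1}^k$ final nests, counting the empty ones.

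We do not store the lists. Whenever a procedure concatenates several lists, we regard this as a choice among them. The computation becomes a search tree with one leaf for each final nest. Along one branch there are $k$ stages, each with $O(k)$ nested calls of $\Step$. Each of these makes $O(1)$ calls of $\Cross$, $\Wrap$ and $\Restrict$ on that branch. Each such call computes at most one mirror and passes through $O(k)$ levels of recursion, at $O(k)$ steps per level. A branch therefore costs $O(k^4)$ steps and queries. A depth-first traversal uses $O(k^4)$ words, and $O(k^4\rho_{k-1}^k)$ steps and queries in total. This is at most $(c_0k^2\log n)^k$ for a suitable constant $c_0$.
\end{proof}

\section{Conclusions}

We determined the complexity of palindromic length for plain, run-length encoded and grammar-compressed binary strings. We also showed that, under SETH, linear-time recomputation after each edit is optimal up to a factor $n^{o(1)}$. These lower bounds hold because optimal factorizations can simulate a bounded counter.

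Two questions remain. Our dynamic algorithm takes $n^{o(1)}$ time for $k=o(\log n/\log\log n)$, whereas the lower bound needs $k$ of order $\log n$, and we do not know what happens in between. Also, all our hard instances contain long runs of one letter. It would be interesting to know whether the compressed and dynamic problems become tractable for strings that avoid high powers.

\end{document}
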